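# A short proof of log-concavity of the ground state on positively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan, Nguyen, Tuerkoen and Wei proved that the first Dirichlet eigenfunction $u$ of a convex domain in a positively curved surface satisfies $\operatorname{Hess}\log u\le-(C+\kappa/2)g$, under a condition on $\Delta\log\kappa$. Their proof deforms the domain to a small ball by curve shortening flow. We prove the theorem for every real $C$, with no curvature flow and no model domain. The main step is a single application of the maximum principle on a fixed domain.

## 1. The theorem

Let $(M,g)$ be a smooth Riemannian surface with Gauss curvature $\kappa$. A *domain* is a connected, relatively compact open set with nonempty boundary. We call a domain *convex* if its boundary is smooth and has geodesic curvature $k\ge0$. We also admit nonsmooth boundaries, provided that through each boundary point there passes an open geodesic arc missing the domain. We write $\lambda(\Omega)$ for the first Dirichlet eigenvalue of $\Omega$.

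**Theorem** ([KNTW, Theorem 1.1]). *Let $\Omega$ be a convex domain with $\kappa>0$ on $\overline\Omega$. Suppose that, for some $C\in\mathbb R$,*

$$-\Delta\log\kappa\le 4\lambda(\Omega)-5\kappa-4C\Big(\frac C\kappa+3\Big)\quad\text{in }\Omega. \tag{1}$$

*Then the positive first Dirichlet eigenfunction $u$ of $\Omega$ satisfies*

$$\operatorname{Hess}\log u\le-\Big(C+\frac\kappa2\Big)g .$$

In [KNTW], inequality (1) is strict and the proof is written for smooth, strictly convex domains. The slightly more general statement above requires no extra work here.

### Previous proofs

Log-concavity of $u$ is due to Brascamp and Lieb [BL] in $\mathbb R^n$. Lee and Wang [LW] proved it in $\mathbb S^n$ by the continuity method of [SWYY]. The proof in [KNTW] follows the same method, in three steps:

1. It deforms $\Omega$ to a small ball through convex domains. This uses the theorem that curve shortening flow on the surface preserves convexity and shrinks the boundary to a round point.
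2. It obtains the estimate on the small ball by rescaling and perturbing from the Euclidean disc.
3. It propagates the estimate along the deformation by a barrier theorem for general manifolds.

I know of no other proof of the theorem. The sequel [KTW] uses the same deformation to establish log-concavity. The recent direct arguments in [BCR] and [DENW] concern Euclidean space and the hyperbolic plane, respectively.

### What is new

Put $b=C+\kappa/2$, and let $\mu\ge\mu'$ be the eigenvalues of $\operatorname{Hess}\log u$. The theorem asserts that $\mu+b\le0$. We show that, if $b\geq 0$, the function

$$P=u^2(b+\mu)(b-\mu')$$

has no local maximum at which $\mu+b>0$. The computation is short because all the terms combine into a perfect square.

For $b=0$ we have $P=-u^2\det\operatorname{Hess}\log u$. Weighted Hessian determinants of this kind go back to Makar-Limanov [ML] and to Acker, Payne and Philippin [APP] in the plane. They are combined with domain deformations in [MSY] and [ZZ]. Our $P$ differs from the obvious analogue $-u^2\det(\operatorname{Hess}\log u+bg)$ in the sign of $b$ in the second factor. With our sign, the second factor always exceeds the first, so no concavity has to be known in advance.

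This removes curve shortening flow, the analysis of the small ball and the general barrier theorem, for every $C$. For $C\ge-\min\kappa$ it also removes the continuity method (Proposition 3 and the remark after it). That range contains every case in which the theorem asserts log-concavity, and every value of $C$ used in the applications in [KNTW]. For smaller $C$ a brief intermediate value argument remains. It runs along the exhaustion that we use anyway to reach general convex domains.

The choice of $b$ and the completion of the square in Lemma 1 come from [KNTW], and we derive that lemma from scratch. Besides textbook geometry and elliptic theory, the proof of the theorem uses only the Greene–Wu smoothing theorem, stated in Section 4.

## 2. Two pointwise facts

In Sections 2 and 3, $D$ is a smooth domain with $k>0$ on $\partial D$ and $\kappa>0$ on $\overline D$. Its positive first eigenfunction is $u$, and $\lambda=\lambda(D)$. We assume that (1) holds strictly for $D$. In terms of $b=C+\kappa/2$, this reads

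$$\frac\kappa2\,\Delta\log\kappa+2\kappa\lambda>2b^2+4\kappa b\quad\text{in }D. \tag{2}$$

Set

$$v=\log u,\qquad m=\mu+b,\qquad Lf=\Delta f+2\langle\nabla v,\nabla f\rangle .$$

The eigenvalue equation gives

$$\Delta v+|\nabla v|^2+\lambda=0,\qquad \Delta(uf)=u\,(Lf-\lambda f). \tag{3}$$

Subscripts denote covariant derivatives, taken from left to right.

The function $m$ need not be smooth, so we use a support function. Given $x\in D$, choose an orthonormal eigenbasis $e_1,e_2$ of $\operatorname{Hess}v$ at $x$ with $v_{11}=\mu$. Extend it by parallel transport along geodesics from $x$, and put

$$h=v_{11}+b .$$

Then $h$ is smooth near $x$, $h\le m$, and $h(x)=m(x)$. At $x$, the function $v_{11}$ has gradient $(v_{111},v_{112})$ and Laplacian $v_{1111}+v_{1122}$.

**Lemma 1.** *At $x$ we have $Lh>2h(2b-h)+4\kappa h$.*

*Proof.* On a surface the Ricci identities give

$$v_{121}=v_{112}+\kappa v_2,\qquad v_{122}=v_{221}+\kappa v_1,\qquad v_{1212}-v_{1221}=\kappa(v_{11}-v_{22}).$$

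Differentiating the first two and substituting into the third, we get

$$v_{1122}=v_{2211}+2\kappa(v_{11}-v_{22})+\kappa_1v_1-\kappa_2v_2 .$$

Differentiate the first equation in (3) twice in the direction $e_1$. At $x$, where $v_{12}=0$, this gives

$$v_{1111}+v_{2211}+2v_1v_{111}+2v_2v_{112}=-2\mu^2-2\kappa v_2^2 .$$

Since $-v_{22}-v_2^2=\lambda+\mu+v_1^2$ by (3), the last two displays yield

$$Lv_{11}=-2\mu^2+4\kappa\mu+2\kappa(\lambda+v_1^2)+\kappa_1v_1-\kappa_2v_2 .$$

Also,

$$Lb=\frac\kappa2\Delta\log\kappa+\frac{|\nabla\kappa|^2}{2\kappa}+\kappa_1v_1+\kappa_2v_2 .$$

Adding these and using (2), we obtain

$$\begin{aligned}
Lh&=-2\mu^2+4\kappa\mu+2\kappa\lambda+\frac\kappa2\Delta\log\kappa+\frac{(\kappa_1+2\kappa v_1)^2+\kappa_2^2}{2\kappa}\\
&>2(b^2-\mu^2)+4\kappa(b+\mu).
\end{aligned}$$

Now substitute $\mu=h-b$. ∎

**Lemma 2.** *The function $um$ extends continuously to $\overline D$, with boundary values $-k|\nabla u|<0$. In particular, $\{m\ge0\}$ is a compact subset of $D$.*

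*Proof.* The tensor $-u^2\operatorname{Hess}v=du\otimes du-u\operatorname{Hess}u$ is smooth on $\overline D$. Its trace $|\nabla u|^2+\lambda u^2$ is positive there, by Hopf's lemma. Hence its larger eigenvalue $\Lambda$ is continuous and positive on $\overline D$. Its other eigenvalue is $-u^2\mu$, so computing its determinant gives

$$u\mu=\frac{u_{11}u_2^2-2u_{12}u_1u_2+u_{22}u_1^2-u\det\operatorname{Hess}u}{\Lambda} \tag{4}$$

in any orthonormal frame. The right side is continuous on $\overline D$. On $\partial D$ we have $\Lambda=|\nabla u|^2$, and the right side equals $\operatorname{Hess}u(T,T)=-k|\nabla u|$, where $T$ is the unit tangent. Finally, $ub=0$ on $\partial D$. ∎

## 3. The maximum principle

**Proposition 3.** *If $b\ge0$ in $D$, then $m\le0$ in $D$.*

*Proof.* Put

$$s=\tfrac12\big(\lambda+|\nabla v|^2\big)=-\tfrac12\Delta v>0 .$$

The traceless tensor $\operatorname{Hess}v+sg$ has eigenvalues $\pm r$, where $r=\mu+s\ge0$. The identity $\nabla(us)=u(\operatorname{Hess}v+sg)\nabla v$ and Bochner's formula give, respectively,

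$$|\nabla(us)|=ur|\nabla v|,\qquad Ls=|\operatorname{Hess}v|^2+\kappa|\nabla v|^2\ge2(r^2+s^2). \tag{5}$$

Suppose that $m>0$ somewhere. By Lemma 2, the function $P=u^2m(m+2s)$ attains its maximum over $\{m\ge0\}$ at some $x\in D$, and $m(x)>0$.

Let $h$ be the support function at $x$, and put $n=h+s$. Near $x$ we have $0<h\le m$. So the smooth function

$$u^2h(h+2s)=(un)^2-(us)^2$$

also has a local maximum at $x$. At that point,

$$\nabla(un)=\frac sn\,\nabla(us),\qquad n=r+b\ge r,\qquad n^2-s^2=h(n+s)>0 .$$

Using (3), (5) and Lemma 1, we find at $x$ that

$$\begin{aligned}
0&\ge\frac1{2u^2}\,\Delta\big[(un)^2-(us)^2\big]\\
&=nLn-sLs-(n^2-s^2)\Big(\lambda+\frac{r^2}{n^2}|\nabla v|^2\Big)\\
&\ge nLh+hLs-2sh(n+s)\\
&>2h\big[n(2b-h)+r^2+s^2-s(n+s)\big]+4\kappa nh\\
&=2hb^2+4\kappa nh .
\end{aligned} \tag{6}$$

The third line uses $r\le n$. In the last line we used $h+s=n$ and $r=n-b$, so that the bracket equals $2nb-n^2+(n-b)^2=b^2$. The final expression is positive, a contradiction. ∎

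**Remark** (not needed for the theorem). The same argument works whenever $C\ge-\kappa_0$, where $\kappa_0=\min_{\overline D}\kappa$.

Indeed, the sign of $b$ was used only in the third line of (6). Suppose that $b(x)<0$. Then $|b|\le\kappa_0/2$ and $r=n+|b|$ at $x$. Since $n+s\le2n$ and $|\nabla v|^2\le2n-\lambda$, the error in that line is

$$h(n+s)\Big(\frac{r^2}{n^2}-1\Big)|\nabla v|^2\le h\big(8n|b|+4b^2-4\lambda|b|\big).$$

Thus (6) becomes $0>4n(\kappa-2|b|)+2|b|(2\lambda-|b|)$. This is impossible, because $\lambda\ge2\kappa_0$ for a domain with $k\geq 0$ and $\kappa\geq\kappa_0$, by Reilly's theorem [R].

## 4. Proof of the theorem

We need the classical convex exhaustion of Cheeger–Gromoll [CG] and Greene–Wu. We derive it from the following statement.

> **Smoothing theorem** [GW]. Let $f$ be a continuous function on a Riemannian manifold. Suppose there is $c>0$ such that $f(\gamma(\tau))-c\tau^2/2$ is convex for every unit-speed geodesic $\gamma$. Then $f$ is a uniform limit of smooth functions with positive definite Hessian.

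**Lemma 4.** *There is a smooth proper function $\rho:\Omega\to[0,\infty)$ with $\operatorname{Hess}\rho>0$. It has exactly one critical point, and $\rho=0$ there.*

*Proof.* Let $d$ be the distance to $\partial\Omega$. Given $x\in\Omega$, let $\gamma:[0,l]\to\overline\Omega$ be a shortest unit-speed geodesic from $\partial\Omega$ to $x$, with parallel unit normal $E$. Let $\eta$ be the boundary arc, or the supporting geodesic, through $\gamma(0)$. It misses $\Omega$, so it is perpendicular to $\gamma$.

Let $w=\alpha\gamma'(l)+\beta E(l)$ be a unit vector. Vary $\gamma$ through curves from $\eta$ to $\exp_x(\tau w)$, with variation field $(t/l)\alpha\gamma'(t)+\beta E(t)$. Their lengths satisfy $\ell(\tau)\ge d(\exp_x\tau w)$, with equality at $\tau=0$. The first and second variation formulas, together with convexity, give

$$\ell'(0)=\alpha,\qquad \ell''(0)\le-\beta^2\int_\gamma\kappa .$$

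Therefore

$$(-\log\ell)''(0)\ge\frac{\alpha^2}{l^2}+\beta^2\min_{\overline\Omega}\kappa\ge c>0,$$

with $c$ independent of $x$ and $w$. So along every unit-speed geodesic, $-\log d$ is touched from below at each point by a function with second derivative at least $c$ there.

The smoothing theorem now gives a smooth $\rho$ on $\Omega$ with $\operatorname{Hess}\rho>0$ and $|\rho+\log d|\le1$. This function is proper and bounded below. Its critical points are nondegenerate minima, and their basins under the flow of $-\nabla\rho$ are disjoint open sets covering $\Omega$. Since $\Omega$ is connected, there is exactly one. Subtract the minimum value. ∎

For $t>0$ put $\Omega_t=\{\rho<t\}$. These are smooth domains with $k=\operatorname{Hess}\rho(T,T)/|\nabla\rho|>0$. They shrink to a point as $t\to0$ and exhaust $\Omega$ as $t\to\infty$. Since $\lambda(\Omega_t)>\lambda(\Omega)$, each of them satisfies (2).

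Let $u^t$ be the positive $L^2$-normalized first eigenfunction of $\Omega_t$, and let $m^t$ be the corresponding function $m$. We claim that $m^t\le0$ for all $t$.

**The case $C\ge0$.** This is Proposition 3.

**The case $C<0$.** Using the extension in Lemma 2, put

$$W(t)=\max_{\overline{\Omega_t}}u^tm^t .$$

The function $W$ is continuous. To see this, identify nearby domains $\overline{\Omega_t}$ by the flow of $\nabla\rho/|\nabla\rho|^2$, cut off near the critical point. By Schauder estimates and uniqueness of the normalized positive eigenfunction, $u^t$ then depends continuously on $t$ in $C^2$ up to the boundary. Continuity of $W$ follows from (4).

As $t\to0$ we have $\lambda(\Omega_t)\to\infty$. So for small $t$, condition (2) also holds on $\Omega_t$ with $C$ replaced by $0$. Proposition 3 then gives $m^t\le C<0$, and Lemma 2 gives $W(t)<0$.

Moreover, $W$ never vanishes. If $W(t)=0$, then by Lemma 2 the function $m^t$ has maximum $0$ at an interior point. The support function there satisfies $h=0$ and $Lh\le0$, contrary to Lemma 1. Hence $W<0$ for all $t$, which proves the claim.

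**Passage to the limit.** Every compact subset of $\Omega$ lies in $\Omega_t$ for large $t$, so $\lambda(\Omega_t)\to\lambda(\Omega)$. The functions $u^t$, extended by zero, therefore form a minimizing family for the Rayleigh quotient of $\Omega$. They converge to the normalized eigenfunction $u$ in $H_0^1(\Omega)$, and in $C^2_{\rm loc}(\Omega)$ by interior estimates. Letting $t\to\infty$ in $m^t\le0$ gives

$$\operatorname{Hess}\log u\le-\Big(C+\frac\kappa2\Big)g\quad\text{in }\Omega. \qquad ∎$$
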